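\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\setlist{noitemsep}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sel}{\mathbb{S}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\begin{center}
{\large\sc A one-gadget proof that recognizing Stick graphs is NP-complete}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
{\bf Abstract}\quad
A Stick graph records the crossings between vertical segments that go up from a line of slope $-1$ and horizontal segments that go right from the same line. Rusu proved that recognizing these graphs is NP-complete, using five kinds of gadgets and a long case analysis.

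We give a short, self-contained proof of this theorem. The reduction starts from 3-coloring. It uses one gadget, built around a 6-cycle, and a single rule for the edges between the copies of this gadget.
\end{minipage}
\end{center}
\bigskip

\section{Introduction}

Horizontal and vertical segments in the plane, with parallel segments disjoint, define the bipartite graphs known as {\em grid intersection graphs} \cite{HNZ}. Recognizing them is NP-complete \cite{Kra}, whereas the problem is polynomial when the segments are replaced with rays pointing up and to the right \cite{STU}. The {\em Stick graphs} of Chaplick, Felsner, Hoffmann and Wiechert \cite{CFHW} lie between these two classes. Here every segment starts on a common {\em ground line} of slope $-1$, and goes either up or to the right.

The first algorithms for Stick graphs assumed some knowledge of the order of the segments along the ground line. De Luca et al.\ \cite{DHKLM} described the representations in terms of this order. Recognition is polynomial when the order is prescribed on both sides of the bipartition \cite{DHKLM}, and also when it is prescribed on one side only \cite{CKL,RusuForced}.

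The general case was settled by Rusu \cite{Rusu}, who showed that it is NP-complete and deduced the same for BipHook and max point-tolerance graphs. The hardness of recognizing grounded L-graphs \cite{CGR} also rests on her theorem. Her proof, the only one we know of, is a reduction from {\sc Monotone 1-in-3SAT}. A rigid auxiliary graph and an order gadget fix the positions of variable, clause and transmission gadgets, and the representations of the clause gadget are then enumerated.

In this paper we prove the same theorem with one gadget, the {\em selector}, which makes a choice among three options. It serves both for the variables and for the constraints. Its representations need not be enumerated, because we only need to know that at least one option is taken. No transmission gadget is required, since a conflict between two options is expressed by one missing edge. No order gadget is required either. By connectivity, all the selectors but at most one occupy intervals of the ground line, and writing the instance twice makes the exception harmless.

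Two ideas are retained from \cite{Rusu}. The first is to encode a choice by the order of parallel segments that run from the variables to the constraints. The second is that two crossing segments form a {\em cage} with the ground line, which a connected set of segments cannot leave without meeting them. The selector exploits the known fact that the 6-cycle has no representation by upward and rightward rays \cite{STU}; the Stick representations of cycles are described in \cite[Remark~1]{Rusu}. We prove everything we use about Stick graphs in the main theorem, which relies only on the NP-hardness of graph 3-coloring \cite{GJS}.

Section~\ref{sec:def} restates the problem in terms of vertex orders. The construction is given in Section~\ref{sec:red} and the theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:hook} recovers the results on hooks, and Section~\ref{sec:conc} concludes.

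\section{Definitions and notation}\label{sec:def}

Let $G=(A\cup B,E)$ be a bipartite graph, and write $N(v)$ for the set of neighbors of a vertex $v$. A {\em non-edge} is a pair $(b,a)\in B\times A$ with $ba\notin E$. A {\em Stick representation} of $G$ assigns to each $a\in A$ a segment going up from the ground line, and to each $b\in B$ a segment going right from it, so that two segments meet exactly when their vertices are adjacent. The endpoint on the ground line is the {\em origin} of the segment. Origins may be assumed distinct: lower the ground line slightly and extend the segments to it.
\medskip

\noindent{\sc Stick Graph Recognition (StickRec)}

\noindent{\bf Input:} A bipartite graph $G=(A\cup B,E)$.

\noindent{\bf Output:} Is there a Stick representation of $G$?
\medskip

Given a total order $\prec$, the notation $U\prec W$ means that $u\prec w$ for all $u\in U$ and $w\in W$; we omit the braces of singletons. A total order on $A\cup B$ is a {\em Stick order} if $b\prec a$ for every edge $ba$ with $b\in B$ and $a\in A$, and if every non-edge $(b,a)$ satisfies at least one of
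\[
\text{(N1)}\ \ a\prec b,\qquad\quad
\text{(N2)}\ \ N(b)\prec a,\qquad\quad
\text{(N3)}\ \ b\prec N(a).
\]
The requirement on non-edges is equivalent to the {\em crossing rule}: for $b,b'\in B$ and $a,a'\in A$,
\begin{equation}\label{eq:cross}
\text{if}\quad b'\prec b\prec a\prec a'\quad\text{and}\quad b'a,\ ba'\in E,\quad\text{then}\quad ba\in E.
\end{equation}
The next statement is a form of \cite[Lemma~1]{DHKLM}.

\begin{prop}\label{prop:order}
$G$ has a Stick representation if and only if it has a Stick order.
\end{prop}

\begin{proof}
Given a representation, order the origins from left to right. A horizontal segment can only meet vertical segments that come after it. Under the hypothesis of \eqref{eq:cross}, the segment $b$ extends beyond the abscissa of $a$, and $a$ extends above the ordinate of $b$, so they meet.

Given a Stick order, place the origin of the $p$-th vertex at $(p,-p)$. Extend each $b\in B$ to the abscissa of its last neighbor, and each $a\in A$ to the ordinate of its first neighbor. Isolated vertices get length $1/2$. Adjacent vertices receive segments that meet, and each of (N1), (N2), (N3) keeps the segments $b$ and $a$ apart.
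\end{proof}

\begin{rmk}\label{rem:mirror}
Exchanging $A$ with $B$ and reversing the order turns a Stick order into a Stick order. Indeed, the condition on edges and (N1) are preserved, while (N2) and (N3) are swapped. We call this operation {\em mirroring}.
\end{rmk}

\section{The reduction}\label{sec:red}

We start from the 3-coloring problem for 3-uniform hypergraphs.
\medskip

\noindent{\sc Triple 3-Coloring}

\noindent{\bf Input:} A set $X=\{1,\ldots,n\}$ of variables and a non-empty family $\KK$ of 3-element subsets of $X$, called triples.

\noindent{\bf Output:} Is there a coloring $\varphi:X\to\{1,2,3\}$ with no monochromatic triple?
\medskip

This problem is known to be NP-hard (see \cite{PR}), and the reduction from graph 3-coloring is brief. Add to the graph a set $W$ of five new vertices. Take all the triples inside $W$, and the triple $\{u,v,w\}$ for every edge $uv$ and every $w\in W$. A solution uses each color at most twice on $W$, so it uses all three there, and hence it gives different colors to the ends of every edge. Conversely, a proper coloring of the graph extends to a solution by coloring $W$ with $1,1,2,2,3$.

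\paragraph{Conventions}
We replace the instance with two disjoint copies of itself, which does not change the answer. The result is still denoted by $(X,\KK)$, and the two copies are its {\em halves}.

A {\em constraint} is a pair $(K,i)\in\KK\times\{1,2,3\}$. It asks that some variable of $K$ have a color other than $i$. We identify the constraints with the integers $1,\ldots,m$, listing first those with $i=1$, then those with $i=2$, and finally those with $i=3$.

\subsection{The selector gadget}

A {\em selector} $\Sel$ has the following vertices and edges (see Figure~\ref{fig:sel}).
\begin{itemize}
\item Its {\em core} consists of $a_1,a_2,a_3\in A$ and $b_1,b_2,b_3,g_1,g_2,g_3\in B$. The edges $b_ha_l$ with $h\neq l$ form a 6-cycle, and each $g_h$ is adjacent to $a_h$.
\item Its {\em terminals} belong to $A$. They are a {\em pivot} $z$ and the members of three disjoint sets $P_1,P_2,P_3$, called {\em groups}, which do not contain $z$. Every terminal is adjacent to $b_1,b_2,b_3$. The members of $P_h$ are also adjacent to $g_h$.
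\end{itemize}
In a given order, the group $P_h$ is {\em selected} if $P_h\prec z$. A {\em mirrored selector} is the same graph with $A$ and $B$ exchanged, and there $P_h$ is selected if $z\prec P_h$. By Remark~\ref{rem:mirror}, the next proposition also holds for mirrored selectors, with the order reversed.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.48cm,y=0.48cm]
\draw[gray] (0,0)--(14,-14);
\foreach \p/\e in {1/13,2/12,3/6,5/13,8/10,11/13}
  {\draw (\p,-\p)--(\e+0.3,-\p);}
\foreach \p/\e in {4/1,9/2,13/1}
  {\draw (\p,-\p)--(\p,-\e+0.3);}
\foreach \p in {6,7,10,12}
  {\draw[very thick,->] (\p,-\p)--(\p,0.6);}
\foreach \p/\lab in {1/b_j,2/b_k,3/g_i,4/a_i,5/b_i,6/P_i,7/z,8/g_j,9/a_j,10/P_j,11/g_k,12/P_k,13/a_k}
  {\fill (\p,-\p) circle (1.2pt);
   \node[below left,inner sep=1.5pt] at (\p,-\p) {\small $\lab$};}
\end{tikzpicture}
\caption{\small The selector drawn in the order \eqref{eq:layout}, with $P_i$ selected. The terminals are thick, and each group is shown as one segment.}
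\label{fig:sel}
\end{figure}

\begin{prop}\label{prop:sel}
Let a selector $\Sel$ be an induced subgraph of $G$ whose core has no neighbor outside $\Sel$, and let $\prec$ be a total order on the vertices of $G$.
\begin{enumerate}
\item[(a)] Let $\{i,j,k\}=\{1,2,3\}$. Suppose that $\prec$ orders $\Sel$ as
\begin{equation}\label{eq:layout}
b_j,\ b_k,\ g_i,\ a_i,\ b_i,\ P_i,\ z,\ g_j,\ a_j,\ P_j,\ g_k,\ P_k,\ a_k,
\end{equation}
with any order inside each group. Then the edges and non-edges inside $\Sel$ satisfy the conditions for a Stick order of $G$.
\item[(b)] Suppose that $\prec$ is a Stick order. Then every terminal of $\Sel$ lies between two vertices of its core. If moreover some neighbor of $z$ precedes all of $\Sel$, then some group is selected.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In \eqref{eq:layout}, every vertex of $B$ precedes its neighbors. The non-edges $(b_i,a_i)$, $(b_k,a_k)$ and $(b_j,a_j)$ satisfy (N1), (N2) and (N3), respectively. Every other non-edge contains some $g_h$. Among the vertices of $A$ that follow $g_h$ in \eqref{eq:layout}, the neighbors of $g_h$ come first, so (N1) or (N2) holds.

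(b) Name the indices so that $b_j\prec b_k\prec b_i$. Since $b_ia_k$ is an edge, we have
\[
b_j\prec b_k\prec b_i\prec a_k .
\]
The non-edge $(b_k,a_k)$ fails (N1), and it fails (N3) because $b_j\in N(a_k)$. Hence $N(b_k)\prec a_k$. Thus $a_i$ and all the terminals lie between $b_k$ and $a_k$, which proves the first claim.

The non-edge $(b_i,a_i)$ now fails (N2) because $a_k\in N(b_i)$, and it fails (N3) because $b_j\in N(a_i)$. Hence $a_i\prec b_i$, and the edges $g_ia_i$ and $b_iz$ give
\[
g_i\prec a_i\prec b_i\prec z .
\]
So the non-edge $(g_i,z)$ fails (N1). If a neighbor of $z$ precedes $\Sel$, it fails (N3) as well. Then $N(g_i)\prec z$, and in particular $P_i\prec z$.
\end{proof}

\subsection{The graph $\GG(X,\KK)$}

The graph $\GG=\GG(X,\KK)$ is made of the following disjoint {\em gadgets}.
\begin{itemize}
\item For each variable $x$, a mirrored selector $\VV_x$ with pivot $r_{x,\infty}$. Its group $P_i$ contains one terminal $r_{x,t}$ for each constraint $t=(K,i)$ with $x\in K$.
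\item For each constraint $t=(K,i)$, where $K=\{x_1,x_2,x_3\}$ and $x_1<x_2<x_3$, a selector $\CC_t$ with pivot $c_{\infty,t}$ and groups $P_h=\{c_{x_h,t}\}$.
\end{itemize}
The terminals $r_{x,t}$ (rows) are thus in $B$, and the terminals $c_{y,u}$ (columns) are in $A$. All the edges between different gadgets are given by one rule, which includes the pivots:
\begin{equation}\label{eq:rule}
r_{x,t}\ \text{is adjacent to}\ c_{y,u}
\quad\Longleftrightarrow\quad
x\le y,\quad u\le t\quad\text{and}\quad (x,t)\neq(y,u).
\end{equation}
In particular, the pivot of every $\VV_x$ is adjacent to the pivot of every $\CC_t$.

Selecting $P_i$ in $\VV_x$ is meant to give color $i$ to $x$. For $t=(K,i)$, selecting $\{c_{x,t}\}$ in $\CC_t$ names $x$ as a variable of $K$ whose color is not $i$. The missing edge between $r_{x,t}$ and $c_{x,t}$ will forbid making both choices.

\begin{prop}\label{prop:interval}
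In a Stick order of $\GG$, every gadget that does not contain the first vertex of the order consists of consecutive vertices.
\end{prop}

\begin{proof}
Let $\Sel$ be such a gadget, and let $R$ be the graph obtained from $\GG$ by deleting $\Sel$. Each gadget is connected, and the pivots induce the complete bipartite graph $K_{n,m}$ with $n,m\ge2$. Hence $R$ is connected.

Suppose that a vertex of $R$ lies between two vertices of $\Sel$. By Proposition~\ref{prop:sel}(b), it lies between two vertices of the core of $\Sel$. As the core is connected, it lies between the ends $b\prec a$ of an edge of the core. The first vertex of the order also belongs to $R$, and is not between $b$ and $a$. So some edge $b'a'$ of $R$, with $b'\in B$, has exactly one end between $b$ and $a$:
\[
b'\prec b\prec a'\prec a\qquad\text{or}\qquad b\prec b'\prec a\prec a'.
\]
By \eqref{eq:cross}, $ba'$ or $b'a$ is an edge. This is impossible, since the core has no neighbor in $R$.
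\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}[Rusu \cite{Rusu}]\label{thm:main}
{\sc StickRec} is NP-complete.
\end{thm}

\begin{proof}
A Stick order can be checked in polynomial time, so the problem is in NP by Proposition~\ref{prop:order}. The graph $\GG$ has $10n+16m$ vertices and is built in polynomial time. We show that it has a Stick order if and only if $(X,\KK)$ has a solution.
\medskip

\noindent{\it From an order to a coloring.}
Fix a Stick order of $\GG$. Choose a half of the instance none of whose gadgets contains the first vertex, and consider only the variables and constraints of this half. It suffices to color it, since the other half is a copy.

By Proposition~\ref{prop:interval}, each of its gadgets is an interval of the order. The edges between pivots then give $\VV_x\prec\CC_t$ for all $x$ and $t$. So the pivot of $\CC_t$ has a neighbor before $\CC_t$, and the pivot of $\VV_x$ has a neighbor after $\VV_x$. By Proposition~\ref{prop:sel}(b) and its mirror image, each of these gadgets has a selected group. Let $\varphi(x)$ be the index of a selected group of $\VV_x$.

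Suppose that all the variables of a triple $K$ have the same color $i$, and let $t=(K,i)$. Let $\{c_{x,t}\}$ be a selected group of $\CC_t$. Then $x\in K$, so $\varphi(x)=i$ and $r_{x,t}$ belongs to a selected group of $\VV_x$. Therefore
\[
r_{x,\infty}\prec r_{x,t}\prec c_{x,t}\prec c_{\infty,t}.
\]
By \eqref{eq:rule}, $r_{x,\infty}c_{x,t}$ and $r_{x,t}c_{\infty,t}$ are edges, while $r_{x,t}c_{x,t}$ is not. This contradicts \eqref{eq:cross}.
\medskip

\noindent{\it From a coloring to an order.}
Let $\varphi$ be a solution. In $\VV_x$, choose the group $P_{\varphi(x)}$. In $\CC_t$, where $t=(K,i)$, choose a group $\{c_{x,t}\}$ with $\varphi(x)\neq i$. In this way, $r_{x,t}$ and $c_{x,t}$ never both belong to chosen groups.

Define the {\em rank} of $r_{x,t}$ to be $t$, and the rank of $c_{x,t}$ to be $x$. In every gadget, the ranks increase from $P_1$ to $P_2$ to $P_3$ to the pivot; for $\VV_x$, this is due to the numbering of the constraints. Arrange the gadgets as
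\[
\VV_n\prec\cdots\prec\VV_1\prec\CC_1\prec\cdots\prec\CC_m .
\]
List each gadget as in \eqref{eq:layout}, where $P_i$ is its chosen group, $j>k$, and each group is sorted by decreasing rank. Order each $\CC_t$ by its list, and each $\VV_x$ by the reverse of its list. In a list, the terminals outside the chosen group follow that group and appear by decreasing rank. Hence:
\begin{itemize}
\item[($*$)] In $\CC_t$, a terminal outside the chosen group follows all the terminals of higher rank. In $\VV_x$, it precedes them.
\end{itemize}

We check that this is a Stick order. Proposition~\ref{prop:sel}(a) and its mirror image deal with the pairs inside a gadget. An edge between two gadgets has its end in $B$ in some $\VV_x$ and its end in $A$ in some $\CC_t$, so it is correctly ordered.

Now let $(b,a)$ be a non-edge between two gadgets. If the gadget of $a$ comes first, (N1) holds, so assume that the gadget of $b$ comes first. A core vertex has all its neighbors in its own gadget. Thus (N2) holds if $b$ is a core vertex, and (N3) holds if $a$ is one. Otherwise $b=r_{x,t}$ and $a=c_{y,u}$, and one of the three conditions in \eqref{eq:rule} fails.
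\begin{itemize}
\item If $t<u$, then $b$ has no neighbor after $\CC_t$, while $a$ is in $\CC_u$. So (N2) holds.
\item If $y<x$, then $a$ has no neighbor before $\VV_y$, while $b$ is in $\VV_x$. So (N3) holds.
\item If $(x,t)=(y,u)$, then $a$ or $b$ is outside the chosen group of its gadget. Each neighbor of $b$ either precedes $\CC_t$, or is a terminal of $\CC_t$ of higher rank than $a$. So ($*$) gives (N2) if $a$ is outside the chosen group. Each neighbor of $a$ either follows $\VV_x$, or is a terminal of $\VV_x$ of higher rank than $b$. So ($*$) gives (N3) if $b$ is outside the chosen group.
\end{itemize}
Thus $\GG$ has a Stick order.
\end{proof}

\section{Recognizing BipHook and Max Point-Tolerance graphs}\label{sec:hook}

A {\em hook} is the union of an upward and a rightward segment with a common origin on the ground line. The intersection graphs of hooks with distinct origins are the {\em max point-tolerance graphs}, and the bipartite ones are the {\em BipHook graphs}. Rusu \cite{Rusu} transfers Theorem~\ref{thm:main} to these classes by replacing every vertex with a 4-cycle. An earlier lemma of Chaplick et al.\ can be used instead.

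\begin{cor}[Rusu \cite{Rusu}]
Recognizing BipHook graphs and recognizing max point-tolerance graphs are NP-complete problems.
\end{cor}

\begin{proof}
The order of the origins is a certificate, since each arm of a hook may be cut at its last crossing. So both problems are in NP. Given a bipartite graph $G$, let $G'$ be the bipartite graph obtained by replacing each vertex with two non-adjacent twins. Lemma~3 of \cite{CFHW} (in the numbering of the arXiv version) states that $G'$ is an intersection graph of hooks if and only if $G$ is a Stick graph. Apply this to $G=\GG(X,\KK)$. This graph is connected, so by Remark~\ref{rem:mirror} it does not matter which side is required to be vertical.
\end{proof}

\section{Conclusion}\label{sec:conc}

The hardness of {\sc StickRec} comes from two small configurations: a 6-cycle, which forces a choice among three options, and a missing edge, which makes two options incompatible. The remaining edges of \eqref{eq:rule} let the rows and columns pass through each other, and they make the graph dense. Our reduction therefore leaves aside the complexity of recognizing Stick graphs among planar graphs, or among graphs of bounded degree.

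\end{document}
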